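\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[The Miyaoka-Yau inequality from an $L^1$ estimate]
{The Miyaoka-Yau inequality \\ from an $L^1$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Miyaoka-Yau inequality for compact K\"ahler
manifolds with nef canonical bundle. The classical Chern-Weil estimate
involves the $L^2$ norm of $\Ric(\omega)+\omega$. The maximum principle along
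the Donaldson heat flow lets us replace it by the $L^1$ norm, which for the
Aubin-Yau metrics is bounded by an intersection number. Neither cscK metrics
nor stability of sheaves is used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected compact K\"ahler manifold of dimension
$n\geq 2$. This note gives a simpler proof of the following theorem of Liu
\cite{Liu}.

\begin{Th}\label{main}
If $K_M$ is nef, then
\begin{equation}\label{eq:MY}\tag{MY}
 (2(n+1)c_2(M)-nc_1(M)^2)\cdot(-c_1(M))^{n-2}\geq 0.
\end{equation}
\end{Th}

Here nef means that, for a fixed K\"ahler metric $\omega_0$, the class
\[
 \alpha_\varepsilon:=-2\pi c_1(M)+\varepsilon[\omega_0]
\]
is K\"ahler for every $\varepsilon>0$.

The inequality goes back to Yau \cite{Yau77} for ample $K_M$ and to Miyaoka
\cite{Miy} for surfaces of general type. Tsuji \cite{Tsu} and Y.~Zhang
\cite{Zha} treated nef and big $K_M$, and minimal projective varieties are
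covered by \cite{GKPT,GT}. For the K\"ahler-Ricci flow approach to
semi-positive $K_M$, see \cite{Nom} and \cite[Remark 2.2]{Bed}.

We know of two kinds of proof in full generality. Liu applies the Chern-Weil
estimate of \cite{CO}, whose error term is
$\int_M|\Ric(\omega)+\omega|^2_\omega\,\omega^n$, to constant scalar curvature
(cscK) metrics in $\alpha_\varepsilon$. Their existence \cite{Dyr,Son} rests on
the theory of Chen-Cheng \cite{CC}. The other proofs, which also apply to klt
spaces, go through slopes of coherent sheaves. Zhang-Zhang-Zhang \cite{ZZZ}
bound the discriminant of a Higgs sheaf in terms of its Harder-Narasimhan
slopes, by constructing metrics whose mean curvature approximates those slopes
(see \cite{ZZ} for a sharp form for vector bundles). Iwai-Jinnouchi-Zhang
\cite{IJZ} work with generic nefness and the Bogomolov-Gieseker inequality for
semistable sheaves.

Our proof starts, as Liu's does, from a Chern-Weil estimate, but with a weaker
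norm in the error term.

\begin{Th}\label{L1}
Every K\"ahler metric $\omega$ on $M$ satisfies
\[
 (2(n+1)c_2(M)-nc_1(M)^2)\cdot[\omega]^{n-2}
 \geq-\frac{n+1}{4\pi^2n^2\,[\omega]^n}
 \left(\int_M|\Ric(\omega)+\omega|_\omega\,\omega^n\right)^2 .
\]
\end{Th}

The norm of a positive form is at most its trace. So when
$\Ric(\omega)+\omega\geq0$, the integral above is bounded by an intersection
number, and no upper bound on the scalar curvature is needed. The Aubin-Yau
theorem supplies such a metric in every $\alpha_\varepsilon$, and Theorem
\ref{main} follows, with no distinction between big and non-big $K_M$.

Besides the Aubin-Yau theorem, the only nonlinear result we quote is that the
Donaldson heat flow exists for all time (Theorem \ref{flow}). This holds on
every Higgs bundle and says nothing about convergence or Chern numbers. We do
not use the existence of Hermitian-Einstein metrics, the Uhlenbeck-Yau
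construction of subsheaves, or any filtration.

The closest earlier argument is that of \cite{ZZZ}, and the individual tools
below are known. The Higgs bundle $\mathcal O_M\oplus T_M$ and Lemma \ref{CW}
come from Simpson's proof in the ample case \cite{Sim}. The use of
Monge-Amp\`ere equations to control the tangent bundle of a minimal model goes
back to Tsuji \cite{Tsu} and Enoki \cite{Eno}; see also \cite{GT}. The
differential inequality in Lemma \ref{average} is due to Donaldson \cite{Don}
and Simpson \cite[Lemma 6.1]{Sim}, and it was used to pass from $L^1$ to
$L^\infty$ bounds by Bando-Siu \cite{BS} and Li-Zhang-Zhang \cite[\S2]{LZZ}.
Our contribution is the observation that at infinite time this bound no longer
depends on the geometry of $\omega$, and can then take the place of the whole
stability argument.

We use the following conventions. We normalize so that
$\Ric(\omega)\in2\pi c_1(M)$ and $\Delta f=\tr_\omega\ddbar f$. Pointwise
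computations are made in holomorphic coordinates with
$\omega=\sqrt{-1}\sum dz^j\wedge d\bar z^j$ at the point in question. We set
$|\theta|_\omega^2=\sum|\theta_{j\bar k}|^2$ for
$\theta=\sqrt{-1}\sum\theta_{j\bar k}dz^j\wedge d\bar z^k$, and
$|A|^2=\tr(AA^*)$ for an endomorphism $A$ of a Hermitian bundle.

\section{Proof of Theorem \ref{main}}

Fix a K\"ahler metric $\omega$. A \emph{Higgs bundle} is a holomorphic vector
bundle $E$ with a holomorphic $\End(E)$-valued $1$-form $\Phi=\sum\Phi_jdz^j$
such that $\Phi\wedge\Phi=0$. Let $h$ be a Hermitian metric on $E$, with Chern
connection $\nabla$ and curvature $\sum F_{j\bar k}dz^j\wedge d\bar z^k$.
Taking adjoints with respect to $h$, define the self-adjoint endomorphism
\begin{equation}\label{eq:S}
 S_h:=\text{the trace-free part of }
 \sum_j\big(F_{j\bar j}+[\Phi_j,\Phi_j^*]\big).
\end{equation}

These are the two results we quote.

\begin{Th}[Aubin \cite{Aub}, Yau \cite{Yau78}]\label{AY}
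For every K\"ahler metric $\chi$ and smooth real function $f$ on $M$, there is
a smooth real function $\varphi$ with $\chi+\ddbar\varphi>0$ and
$(\chi+\ddbar\varphi)^n=e^{\varphi+f}\chi^n$.
\end{Th}

\begin{Th}[Simpson {\cite[Proposition 6.6]{Sim}}, after Donaldson
\cite{Don}]\label{flow}
For every Higgs bundle on $(M,\omega)$ and every smooth Hermitian metric $h_0$
on it, the equation $h_t^{-1}\partial_th_t=-S_{h_t}$ has a smooth solution
for $0\leq t<\infty$ starting at $h_0$.
\end{Th}

We first recall the Chern-Weil computation.

\begin{Lemma}\label{CW}
For every Hermitian metric $h$ on a Higgs bundle $(E,\Phi)$ of rank $r$,
\[
 (2rc_2(E)-(r-1)c_1(E)^2)\cdot[\omega]^{n-2}
 \geq-\frac{r}{4\pi^2n^2}\int_M|S_h|^2\,\omega^n .
\]
\end{Lemma}

\begin{proof}
Let $G$ be the trace-free part of the curvature of the connection
$\nabla+\Phi+\Phi^*$. The form $\frac{r}{4\pi^2}\tr(G\wedge G)$ represents
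$2rc_2(E)-(r-1)c_1(E)^2$. Since $\bar\partial\Phi=0$ and $\Phi\wedge\Phi=0$,
we have $G=A+B+A^*$. Here $A=\sum_{j<k}A_{jk}dz^j\wedge dz^k$ is the
trace-free part of $d^\nabla\Phi$, and
$B=\sum B_{j\bar k}dz^j\wedge d\bar z^k$, with $B_{j\bar k}$ the trace-free
part of $F_{j\bar k}+[\Phi_j,\Phi_k^*]$. As $B_{j\bar k}^*=B_{k\bar j}$ and
$\sum_jB_{j\bar j}=S_h$, expanding the wedge product gives
\[
 n(n-1)\tr(G\wedge G)\wedge\omega^{n-2}
 =\Big(2\sum_{j<k}|A_{jk}|^2+\sum_{j,k}|B_{j\bar k}|^2-|S_h|^2\Big)\omega^n .
\]
By Cauchy-Schwarz, $\sum_j|B_{j\bar j}|^2\geq|S_h|^2/n$. So the right-hand
side is at least $-\frac{n-1}{n}|S_h|^2\omega^n$, and it remains to integrate.
\end{proof}

The next lemma trades the average of $|S_h|$ for its supremum.

\begin{Lemma}\label{average}
The solution $h_t$ in Theorem \ref{flow} satisfies
\[
 \limsup_{t\to\infty}\ \sup_M|S_{h_t}|
 \leq\frac1{[\omega]^n}\int_M|S_{h_0}|\,\omega^n .
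\]
\end{Lemma}

\begin{proof}
Write $S=S_{h_t}$. If $h^{-1}\partial_th=s$, then in a holomorphic frame
$\partial_t(h^{-1}\partial h)=\nabla^{1,0}s$, so
$\partial_tF_{j\bar k}=-\nabla_{\bar k}\nabla_js$. Also
$\partial_t\Phi_j^*=[\Phi_j^*,s]$. Taking $s=-S$ in \eqref{eq:S}, we get
\[
 \partial_tS=\sum_j\big(\nabla_{\bar j}\nabla_jS-[\Phi_j,[\Phi_j^*,S]]\big),
\]
the right-hand side being already trace-free. Since $S$ is self-adjoint, we
have $|S|^2=\tr S^2$, $\nabla_{\bar j}S=(\nabla_jS)^*$ and
$\tr(S[\Phi_j,[\Phi_j^*,S]])=|[S,\Phi_j]|^2$. Therefore
\begin{equation}\label{eq:bochner}
 (\partial_t-\Delta)|S|^2=-2\sum_j\big(|\nabla_jS|^2+|[S,\Phi_j]|^2\big).
\end{equation}
For $\delta>0$ let $u=(|S|^2+\delta^2)^{1/2}$. Then
$|\partial_ju|=|\tr(S\nabla_jS)|/u\leq|\nabla_jS|$, and \eqref{eq:bochner}
gives
\[
 2u\,(\partial_t-\Delta)u=(\partial_t-\Delta)|S|^2+2\sum_j|\partial_ju|^2\leq0 .
\]
By the maximum principle, $|S_{h_t}|\leq u(t)\leq e^{t\Delta}u(0)$. As
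$t\to\infty$, the solution $e^{t\Delta}u(0)$ of the scalar heat equation on
$(M,\omega)$ converges uniformly to the average of $u(0)$. Since
$u(0)\leq|S_{h_0}|+\delta$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L1}]
Let $E=\mathcal O_M\oplus T_M$, which has rank $n+1$ and the same Chern
classes as $M$. Write $e_0$ for the section $1$ of $\mathcal O_M$ and
$e_j=\partial/\partial z^j$. Define
\[
 \Phi(e_0)=\frac1{\sqrt{n+1}}\sum_{j=1}^n e_j\otimes dz^j,
 \qquad\Phi|_{T_M}=0 .
\]
This is globally defined and holomorphic, and $\Phi_j\Phi_k=0$, so $(E,\Phi)$
is a Higgs bundle. Let $h_0$ be the direct sum of the trivial metric and the
metric $\omega$.

At the point in question $e_0,\dots,e_n$ is an orthonormal basis. If $P_j$ is
the orthogonal projection onto $\mathbb Ce_j$, then
$[\Phi_j,\Phi_j^*]=(P_j-P_0)/(n+1)$. Because $\omega$ is K\"ahler,
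$\sum_jF_{j\bar j}=0\oplus\Ric^\sharp$, where $\Ric^\sharp$ is the Ricci
endomorphism of $T_M$. Hence
\[
 \sum_j\big(F_{j\bar j}+[\Phi_j,\Phi_j^*]\big)
 =\big(0\oplus(\Ric^\sharp+\Id_{T_M})\big)-\frac n{n+1}\Id_E .
\]
Taking the trace-free part removes the last term and does not increase the
norm of the first, so
\begin{equation}\label{eq:initial}
 |S_{h_0}|\leq|\Ric(\omega)+\omega|_\omega .
\end{equation}
Now run the flow from $h_0$. Lemma \ref{average} and \eqref{eq:initial} give
\[
 \limsup_{t\to\infty}\int_M|S_{h_t}|^2\omega^n
 \leq\frac1{[\omega]^n}
 \left(\int_M|\Ric(\omega)+\omega|_\omega\,\omega^n\right)^2 .
\]
To finish, apply Lemma \ref{CW} to $h_t$ and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varepsilon>0$ and a K\"ahler metric $\chi\in\alpha_\varepsilon$. By the
$\partial\bar\partial$-lemma, $\Ric(\chi)+\chi-\varepsilon\omega_0=\ddbar f$
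for a smooth real function $f$. The metric
$\omega_\varepsilon=\chi+\ddbar\varphi$ given by Theorem \ref{AY} satisfies
\[
 \Ric(\omega_\varepsilon)+\omega_\varepsilon=\varepsilon\omega_0>0 .
\]
Bounding the norm by the trace, we obtain
\[
 \int_M|\Ric(\omega_\varepsilon)+\omega_\varepsilon|_{\omega_\varepsilon}
 \,\omega_\varepsilon^n
 \leq\varepsilon\int_M(\tr_{\omega_\varepsilon}\omega_0)\,\omega_\varepsilon^n
 =n\varepsilon[\omega_0]\cdot\alpha_\varepsilon^{n-1}.
\]
Moreover $0<\varepsilon[\omega_0]\cdot\alpha_\varepsilon^{n-1}\leq
\alpha_\varepsilon^n$, because
\[
 \alpha_\varepsilon^n-\varepsilon[\omega_0]\cdot\alpha_\varepsilon^{n-1}
 =\lim_{\sigma\to0^+}\alpha_\sigma\cdot\alpha_\varepsilon^{n-1}\geq0 .
\]
So Theorem \ref{L1} yields
\begin{equation}\label{eq:final}
\begin{aligned}
 (2(n+1)c_2(M)-nc_1(M)^2)\cdot\alpha_\varepsilon^{n-2}
 &\geq-\frac{n+1}{4\pi^2}\,
 \frac{(\varepsilon[\omega_0]\cdot\alpha_\varepsilon^{n-1})^2}
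      {\alpha_\varepsilon^n}\\
 &\geq-\frac{n+1}{4\pi^2}\,\varepsilon[\omega_0]\cdot\alpha_\varepsilon^{n-1}.
\end{aligned}
\end{equation}
As $\varepsilon\to0$, the class $\alpha_\varepsilon$ tends to $-2\pi c_1(M)$
and the last expression tends to $0$. This proves \eqref{eq:MY}.
\end{proof}

The order of the two limits explains why no uniform estimates appear. The flow
moves only the bundle metric, and we let $t\to\infty$ with
$\omega_\varepsilon$ fixed. The heat equation may converge very slowly when
$\varepsilon$ is small, but its limit is always the average. By the time we
let $\varepsilon\to0$, only intersection numbers remain in \eqref{eq:final}.

\end{document}
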